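\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\trho}{\widetilde{\rho}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Continuation and natural boundaries of Poincar\'e series]{Poincar\'e series for convex bodies:\\ analytic continuation and natural boundaries}
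\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Poincar\'e series counting Finsler distances from a compact convex set to a lattice can be continued beyond its half-plane of convergence. Dang, Guedes Bonthonneau, L\'eautaud and Rivi\`ere obtained a continuation when the convex set and the unit ball are analytic and positively curved. We replace these hypotheses by one condition, analyticity at infinity, which allows the unit ball to have flat points. Under this condition, and for every lattice, the series extends to the whole plane minus a locally finite union of segments, and it has convergent expansions in powers and logarithms at the branch points. When the condition fails, the imaginary axis is a natural boundary for a generic affine lattice. In dimension two, we also characterize the pairs for which the cuts can be taken horizontal.
\end{abstract}

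\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e series: framework and main result}

Let $d\geq2$, let $K\subset\R^d$ be a compact convex set with $0\in\mathring K$, and let $K_0\subset\R^d$ be a nonempty compact convex set. No regularity is assumed for the moment. The Finsler distance from $K_0$ defined by $K$ is
\[
d_K(K_0,x):=\min\{t\geq0:\ x\in K_0+tK\}.
\]
For $A\in\GL_d(\R)$ and $\theta\in\T^d=\R^d/2\pi\Z^d$, we consider the affine lattice $\Gamma=A(2\pi\Z^d+\theta)$. Its covolume is $|\Gamma|=(2\pi)^d|\det A|$ and its dual lattice is $\Gamma^*=A^{-T}\Z^d$. The associated \emph{Poincar\'e series} is
\[
\cP_\Gamma(s):=\sum_{x\in\Gamma\setminus K_0}e^{-s\,d_K(K_0,x)},\qquad \Re s>0 .
\]
We write $h_K(\xi)=\max_{x\in K}\xi\cdot x$ for the support function, and we set
\[
\Lambda:=\{\pm ih_K(\xi):\ \xi\in\Gamma^*\setminus\{0\}\}.
\]
A support function is called analytic if it is real-analytic on $\R^d\setminus\{0\}$. A hypersurface is called positively curved if its principal curvatures are positive everywhere.

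Suppose that $\partial K$ is analytic and positively curved, and that $K_0$ is a point or a body of the same kind. For $\Gamma=2\pi\Z^d$, Dang, Guedes Bonthonneau, L\'eautaud and Rivi\`ere \cite[Theorem~1.1]{DGLR} proved that $\cP_\Gamma$ then extends meromorphically to
\begin{equation}\label{e:cone}
\{\Re s>-\delta'(1+|\Im s|)\}\setminus(\Lambda+\R_-)
\end{equation}
for some $\delta'>0$, and to a dense open subset of $\C$ if moreover $K=-K$. Our purpose is to find the exact condition on $(K,K_0)$ under which a continuation exists. It is the following one.

\begin{definition}\label{d:infinity}
The pair $(K,K_0)$ is \emph{analytic at infinity} if, near each point of $\partial K\times\{0\}$, the function
\[
(x,\eps)\in\R^d\times[0,\infty)\longmapsto d_K(\eps K_0,x)
\]
is the restriction of a real-analytic function defined on an open subset of $\R^{d+1}$.
\end{definition}

By homogeneity, this says that $d_K(K_0,x)/|x|$ is an analytic function of $(x/|x|,1/|x|)$ up to $1/|x|=0$. The condition is easy to test in the main cases.

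\begin{proposition}\label{p:criteria}
\begin{enumerate}
\item If $(K,K_0)$ is analytic at infinity, then $\partial K$ is analytic.
\item If $\partial K$ and $h_{K_0}$ are analytic, then $(K,K_0)$ is analytic at infinity.
\item If $\partial K$ is analytic and positively curved, then $(K,K_0)$ is analytic at infinity if and only if $h_{K_0}$ is analytic.
\end{enumerate}
\end{proposition}

Points and analytic positively curved bodies have analytic support functions. Item~(2) therefore allows every $K_0$ of \cite{DGLR} together with an \emph{arbitrary} analytic $K$. It also allows some sets $K_0$ whose boundary is not $C^2$, such as the planar body with support function $3+\cos2\varphi$ on the unit circle. The pair $(K,K)$ is another example for every analytic $K$, even if $h_K$ is not analytic.

For $\delta>0$ and $\xi\neq0$, put $h_\pm=h_K(\pm\xi)$ and define two polygonal lines by listing their vertices:
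\begin{align*}
\cC_\xi&:\quad ih_+,\ \ -\delta h_+,\ \ -\delta h_-,\ \ -ih_-;\\
\cC'_\xi&:\quad ih_+,\ \ (i-\delta)h_+,\ \ -\delta h_+,\ \ -\delta h_-,\ \ (-i-\delta)h_-,\ \ -ih_- .
\end{align*}
Both lie at distance $\geq c|\xi|$ from $0$, with $c=c(K,\delta)>0$. In each open left quadrant, the lines of a given family are homothetic to one another. Hence the union of either family over $\xi\in\Gamma^*\setminus\{0\}$ is locally finite, and its complement is open, dense and connected. Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $(K,K_0)$ be analytic at infinity. There is $\delta_0>0$ such that the following holds for every $\delta\in(0,\delta_0]$ and every affine lattice $\Gamma$.
\begin{enumerate}
\item The function $\cP_\Gamma$ extends meromorphically to $\C\setminus\bigcup_{\xi\in\Gamma^*\setminus\{0\}}\cC_\xi$.
\item Its only pole in this set is $s=0$. If $\Vol(K_0+tK)=\sum_{\ell=0}^dV_{d-\ell}(K_0,K)t^\ell$ for $t>0$, the principal part is
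\[
\frac1{|\Gamma|}\sum_{\ell=1}^d\frac{\ell!\,V_{d-\ell}(K_0,K)}{s^\ell}.
\]
\item For each $\lambda\in\Lambda$, there are an integer $q\geq1$ and functions $H_{pj}$, holomorphic near $\lambda$, such that for $s$ near $\lambda$ with $\Re s>0$,
\begin{equation}\label{e:sing}
\cP_\Gamma(s)=\sum_{p=1}^q\sum_{j=0}^q(s-\lambda)^{\frac pq-d}\,\ln^j(s-\lambda)\,H_{pj}(s).
\end{equation}
\item If $\partial K$ is positively curved, then $\cC_\xi$ may be replaced by $\cC'_\xi$. In particular, $\cP_\Gamma$ extends meromorphically to a set of the form \eqref{e:cone}. Moreover, \eqref{e:sing} reduces to
\begin{equation}\label{e:sing-curved}
\cP_\Gamma(s)=(s-\lambda)^{-\frac{d+1}2}H_1(s)+
\begin{cases}H_2(s)&\text{if $d$ is even},\\ H_2(s)\ln(s-\lambda)&\text{if $d$ is odd},\end{cases}
\end{equation}
with $H_1,H_2$ holomorphic near $\lambda$.
\end{enumerate}
\end{theorem}

Powers and logarithms are principal values. Items (2) and (4) contain the three statements of \cite[Theorem~1.1]{DGLR} and the local form of \cite[Theorem~1.2]{DGLR}. Item (1) gives a continuation to a dense open set without any curvature or symmetry assumption on $K$.

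\subsection{Natural boundaries and flat points}

The hypothesis of Theorem~\ref{t:main} cannot be weakened, even if one only asks for a continuation across a single point of the imaginary axis.

\begin{theorem}\label{t:converse}
Suppose that $(K,K_0)$ is not analytic at infinity. Then, for $(A,\theta)$ in a residual subset of $\GL_d(\R)\times\T^d$, the imaginary axis is a natural boundary of $\cP_\Gamma$.
\end{theorem}

Thus, when $K_0$ is a point, all the series $\cP_\Gamma$ can be continued if and only if $\partial K$ is analytic. When $K$ is the Euclidean ball, they can all be continued if and only if $h_{K_0}$ is analytic. The two curvature assumptions of \cite{DGLR} therefore play different roles. To see this, let $B_2$ and $B_4$ be the unit balls of the $\ell^2$ and $\ell^4$ norms, which both have analytic boundary. Theorem~\ref{t:main} applies to $(K,K_0)=(B_4,B_2)$, whereas $(B_2,B_4)$ generically produces a natural boundary.

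Some exceptional lattices must be allowed in Theorem~\ref{t:converse}. For instance, if $K=[-1,1]^d$, $K_0=\{0\}$ and $\Gamma=2\pi\Z^d$, the series is a rational function of $e^{-2\pi s}$.

Flat points of $K$ do not prevent the continuation, but they can create singularities off the imaginary axis and arbitrarily close to it. This is why the cuts $\cC_\xi$ are slanted.

\begin{theorem}\label{t:flat}
Let $d=2$, let $(K,K_0)$ be analytic at infinity, and suppose that the curvature of $\partial K$ vanishes somewhere. For every $A$ in a residual subset of $\GL_2(\R)$ and almost every $\theta$, there is no $\delta>0$ such that $\cP_\Gamma$ extends meromorphically to $\{\Re s>-\delta\}\setminus(\Lambda+\R_-)$.
\end{theorem}

In the plane, a continuation to a set of the form \eqref{e:cone} thus exists for every affine lattice if and only if $\partial K$ is analytic and positively curved and $h_{K_0}$ is analytic. We do not know whether Theorem~\ref{t:flat} holds for all analytic bodies with a flat point when $d\geq3$.

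\subsection{Remarks on earlier work}

The series $\cP_\Gamma$ were studied by Dang, L\'eautaud and Rivi\`ere \cite{DLR} for smooth positively curved bodies. They proved smoothness up to $i\R\setminus(\Lambda\cup\{0\})$ and found the asymptotic form of the singularities. In negative curvature, Poincar\'e series are meromorphic on $\C$; see \cite{Huber,DR}. For $K_0=\{0\}$ and $\theta=0$, the boundary value of $\cP_\Gamma$ is a half-wave trace on a torus, and the location of its singularities is an instance of the Poisson relation \cite{DG}. To our knowledge, \cite{DGLR} is the closest result on continuation beyond the axis, and no necessary condition was known.

Natural boundaries for sums over lattice points in irrational position go back to Hecke \cite{Hecke}. The level sets of $d_K(K_0,\cdot)$ are the boundaries of the sums $K_0+tK$, and Kiselman \cite{Kiselman} and Boman \cite{Boman} showed that a sum of analytic convex bodies with flat points may have only finite smoothness. The pair $(B_2,B_4)$ shows a different obstruction: each $\partial(B_4+tB_2)$ is analytic, but not uniformly so as $t\to\infty$.

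\subsection{Outline of the proofs}

As in \cite{DLR,DGLR}, we expand $\cP_\Gamma$ in Fourier modes. We also take from \cite{DGLR} the separate treatment of high frequencies, and the idea of continuing a mode by integrating over level sets of a linear form and then moving a contour. The parametrization by the normal and the Morse lemma used there are not available at flat points. We use polar coordinates instead, together with a doubling inequality for convex functions of the kind introduced by Bruna, Nagel and Wainger \cite{BNW}. This continues the integrals over level sets to sectors of uniform opening. The expansion \eqref{e:sing} relies on the integration theorem for subanalytic functions of Comte, Lion and Rolin \cite{CLR}, in the form given by Cluckers and Miller \cite{CM}.

For Theorem~\ref{t:converse}, Baire's theorem provides a continuation near some $i\tau_0$ which is uniform over an open set of lattices. We test it against Gaussians, as is customary in analytic microlocal analysis \cite{Sjostrand}. We then isolate individual frequencies by averaging over lattices and by interpolating on a sparse set, in the manner of Ingham and Kahane \cite{Kahane}. It follows that $e^{-i\tau_0d_K(K_0,\cdot)}$ is exponentially close to a band-limited function on large annuli. Because its modulus is one, we can take a logarithm in the complex domain. The geometry of the distance function finally removes the exponentially small errors.

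\subsection{Organization of the article}

Section~\ref{s:modes} proves Proposition~\ref{p:criteria} and reduces Theorem~\ref{t:main} to two propositions on Fourier modes. Section~\ref{s:sections} studies integrals over hyperplane sections, and the two propositions are proved in Sections~\ref{s:single} and~\ref{s:high}. Theorems~\ref{t:converse} and~\ref{t:flat} are proved in Sections~\ref{s:converse} and~\ref{s:flat}. Two appendices contain standard lemmas of complex analysis. The constants $C,c>0$ may change from line to line.

\section{Writing the Poincar\'e series as a sum of Fourier modes}\label{s:modes}

\subsection{The distance function}

For $\eps\geq0$, set $\rho_\eps=d_K(\eps K_0,\cdot)$ and $Q_\eps=\rho_\eps^2/2$, and write $\rho=\rho_1$. Then $\rho_0$ is the gauge of $K$, and
\begin{equation}\label{e:rho}
\rho_\eps(x)=\min_{z\in K_0}\rho_0(x-\eps z),\qquad \rho_{r\eps}(rx)=r\rho_\eps(x)\quad(r>0).
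\end{equation}
The functions $\rho_\eps$ are convex and uniformly Lipschitz, and $|\rho_\eps-\rho_0|\leq C\eps$. The boundary $\partial K$ is analytic exactly when $\rho_0$ is analytic on $\R^d\setminus\{0\}$. In that case $\partial K$ contains no segment, since otherwise $\rho_0$ would equal $1$ on a whole line.

\begin{lemma}\label{l:rays}
Suppose that $\partial K$ is analytic. For $y\neq0$, let $Z(y)$ be the set of points of $K_0$ at which $z\mapsto\nabla\rho_0(y)\cdot z$ is maximal.
\begin{enumerate}
\item If $z\in Z(y)$ and $\eps\geq0$, then $\rho_\eps(y+\eps z)=\rho_0(y)$.
\item Every $x\notin\eps K_0$ can be written as $y+\eps z$ with $y\neq0$ and $z\in Z(y)$.
\item Let $\eta=\nabla Q_0(y)$ and $z\in Z(y)$. The function $x\mapsto\eta\cdot x-Q_\eps(x)$ is maximal at $y+\eps z$, where it equals $\eta\cdot y-Q_0(y)+\eps h_{K_0}(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z'\in K_0$, convexity gives $\rho_0(y+\eps z-\eps z')\geq\rho_0(y)+\eps\nabla\rho_0(y)\cdot(z-z')\geq\rho_0(y)$, with equality if $z'=z$. This proves (1). Item (2) is trivial for $\eps=0$, and for $\eps>0$ it is the first order condition at a minimizer in \eqref{e:rho}. For (3), write $\eta\cdot x-Q_\eps(x)=\max_{z'\in K_0}\big(\eta\cdot(x-\eps z')-Q_0(x-\eps z')+\eps\eta\cdot z'\big)$ and maximize in $x$ first.
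\end{proof}

When $(K,K_0)$ is analytic at infinity, the local extensions in Definition~\ref{d:infinity} and the homogeneity in \eqref{e:rho} define an analytic function $\trho$ on a neighborhood of $(\R^d\setminus\{0\})\times\{0\}$, with $\trho(x,\eps)=\rho_\eps(x)$ for $\eps\geq0$.

\begin{proof}[Proof of Proposition~\ref{p:criteria}]
Item (1) follows by taking $\eps=0$. In (2), the set $Z(y)$ consists of the point $X(y)=\nabla h_{K_0}(\nabla\rho_0(y))$, which is analytic in $y$. Near $\partial K\times\{0\}$, the equation $y+\eps X(y)=x$ has an analytic solution $y(x,\eps)$, and $\rho_0(y(x,\eps))$ is the required extension by Lemma~\ref{l:rays}.

It remains to prove the direct implication in (3). Differentiating the identity of Lemma~\ref{l:rays}(1) at $\eps=0$ gives $h_{K_0}(\nabla Q_0(y))=-\rho_0(y)\,\partial_\eps\trho(y,0)$, which is analytic in $y$. If $\partial K$ is positively curved, then $\nabla Q_0$ is an analytic diffeomorphism of $\R^d\setminus\{0\}$. Hence $h_{K_0}$ is analytic.
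\end{proof}

\subsection{Poisson summation}

From here to the end of Section~\ref{s:high}, the pair $(K,K_0)$ is analytic at infinity. The function $\trho$ is holomorphic and bounded on a complex neighborhood of $\IS^{d-1}\times\{0\}$. So, for some $a>0$ and all large $x\in\R^d$, the formula $z\mapsto|x|\,\trho(z/|x|,1/|x|)$ extends $\rho$ to the complex ball $|z-x|<2a|x|$. These extensions agree on overlaps. Thus, for some $R_0>0$, the function $\rho$ is holomorphic near
\[
\mathcal W=\{z\in\C^d:\ |\Re z|>R_0,\ |\Im z|\leq a|\Re z|\},
\]
and $|\rho(z)|\leq C|\Re z|$ on $\mathcal W$. By Cauchy's inequalities, each derivative of $\rho$ of order at least one is bounded on $\mathcal W$.

Fix a smooth real function $\chi$ with $\chi=0$ for $|x|\leq R_0+1$ and $\chi=1$ for $|x|\geq R_0+2$. For $\Re s>0$, the function $\chi e^{-s\rho}$ belongs to the Schwartz class, and Poisson's formula gives
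\begin{equation}\label{e:poisson}
\cP_\Gamma(s)=E_\Gamma(s)+\frac1{|\Gamma|}\sum_{\xi\in\Gamma^*}e^{-i\xi\cdot A\theta}F_\xi(s),\qquad
F_\xi(s):=\int_{\R^d}\chi(x)e^{-s\rho(x)+i\xi\cdot x}\,dx,
\end{equation}
where $E_\Gamma$ is entire. Changing $\chi$ on a bounded set changes $F_\xi$ by an entire function. In particular, up to an entire function, $F_0(s)$ equals
\begin{equation}\label{e:zero}
\int_{\R^d}e^{-s\rho(x)}dx=s\int_0^\infty e^{-st}\Vol(K_0+tK)\,dt=\sum_{\ell=0}^d\frac{\ell!\,V_{d-\ell}(K_0,K)}{s^\ell}.
\end{equation}

\subsection{Main technical results on the modes $F_\xi$}

\begin{proposition}\label{p:single}
There is $\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and $\xi\in\R^d\setminus\{0\}$, the function $F_\xi$ extends holomorphically to $\C\setminus\cC_\xi$. At each endpoint $\lambda$ of $\cC_\xi$, it has an expansion of the form \eqref{e:sing}. If $\partial K$ is positively curved, the same statements hold with $\cC'_\xi$ and \eqref{e:sing-curved}.
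\end{proposition}

\begin{proposition}\label{p:high}
There are $c,C>0$ such that, for $|\xi|\geq1$, the function $F_\xi$ extends holomorphically to the disc $|s|<c|\xi|$ and satisfies $|F_\xi(s)|\leq Ce^{C|s|}|\xi|^{-2d}$ there.
\end{proposition}

\subsection{End of the proof of Theorem~\ref{t:main}}

Decrease $c$ so that the disc $|s|<c|\xi|$ misses $\cC_\xi$ and $\cC'_\xi$ for every $\xi$. The continuations given by the two propositions then agree on this disc. On any bounded set, all but finitely many terms of \eqref{e:poisson} are therefore holomorphic, and their sum converges uniformly. Together with \eqref{e:zero}, this proves (1) and (2).

The cuts meet $i\R$ only at their endpoints. Near $\lambda\in\Lambda$, the series is thus the sum of a holomorphic function and of finitely many modes whose cut ends at $\lambda$. This gives (3), after replacing the integers $q$ by a common multiple. The same argument gives (4) with the cuts $\cC'_\xi$. Finally, a point $s\in\cC'_\xi\setminus(\Lambda+\R_-)$ satisfies $-\Re s\geq\delta\max(|\Im s|,\min_{\lambda\in\Lambda}|\lambda|)$. Hence these cuts miss the set \eqref{e:cone} if $\delta'$ is small. \qed

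\section{Integrals over hyperplane sections of $\partial K$}\label{s:sections}

This section only uses the analyticity of $\partial K$. Let $\mu$ be the measure on $\partial K$ with density $1/|\nabla\rho_0|$ with respect to the surface measure. Thus $dx=r^{d-1}dr\,d\mu(y)$ for $x=ry$ with $y\in\partial K$. Fix an open neighborhood $\mathcal N$ of $\partial K$ in $\C^d$, and let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\mathcal N$.

For $\omega\in\IS^{d-1}$, put $I_\omega=(-h_K(-\omega),h_K(\omega))$ and $\ell_\omega(\tau)=\dist(\Re\tau,\R\setminus I_\omega)$. The function $y\mapsto\omega\cdot y$ has exactly two critical points on $\partial K$, which may be degenerate. For $G\in\mathcal B$, the image of $G\,d\mu$ under this function has a continuous density on $I_\omega$, which we denote by $J_{\omega,G}$.

\begin{proposition}\label{p:sections}
There are $\delta_1,\beta,C>0$ such that the following holds for all $\omega\in\IS^{d-1}$ and $G\in\mathcal B$.
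\begin{enumerate}
\item The function $J_{\omega,G}$ extends holomorphically to the rhombus $\mathcal R_\omega=\{|\Im\tau|<\delta_1\ell_\omega(\tau)\}$, where $|J_{\omega,G}(\tau)|\leq C\|G\|\,\ell_\omega(\tau)^{\beta-1}$.
\item If $\partial K$ is positively curved, then $\big((h_K(\omega)-\tau)(\tau+h_K(-\omega))\big)^{-\frac{d-3}2}J_{\omega,G}(\tau)$ extends holomorphically to the $\delta_1$-neighborhood of $I_\omega$, and is bounded there by $C\|G\|$.
\item There are an integer $q$ and a constant $C_\omega$, depending on $\omega$ but not on $G$, such that
\begin{equation}\label{e:puiseux}
J_{\omega,G}(h_K(\omega)-t)=\sum_{p=1}^q\sum_{j=0}^qt^{\frac pq-1}(\ln t)^jA_{pj}(t),\qquad 0<t<1/q,
\end{equation}
where the $A_{pj}$ are holomorphic on $\{|t|<1/q\}$ and bounded by $C_\omega\|G\|$.
\end{enumerate}
\end{proposition}

We construct extensions on discs centered on the real axis; such extensions agree on overlaps. Replacing $\omega$ by $-\omega$ exchanges the endpoints of $I_\omega$, so we only discuss the upper one. We write $S_\omega$ for the unit sphere of $\omega^\perp$, with the counting measure if $d=2$.

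\subsection{Away from the endpoints}\label{ss:middle}

Let $\tau_1\in I_{\omega_1}$ and choose $x_1\in\mathring K$ with $\omega_1\cdot x_1=\tau_1$. For $x$ near $x_1$ and $\be\in\IS^{d-1}$, the equation $\rho_0(x+r\be)=1$ has a unique positive root $r(x,\be)$. By convexity, $\be\cdot\nabla\rho_0>0$ at $x+r\be$. So $r$ extends holomorphically to $x$ in a complex ball about $x_1$, uniformly in $\be$. For $(\omega,\tau)$ near $(\omega_1,\tau_1)$, put $x=x_1+(\tau-\omega\cdot x_1)\omega$. Cylindrical coordinates give
\[
J_{\omega,G}(\tau)=\int_{S_\omega}\frac{G(x+r\be)\,r^{d-2}}{\be\cdot\nabla\rho_0(x+r\be)}\,d\be,\qquad r=r(x,\be).
\]
Let $t_0>0$. By compactness, $J_{\omega,G}$ extends to a disc of uniform radius about every real $\tau$ with $\ell_\omega(\tau)\geq t_0$, and it is bounded there by $C\|G\|$. The radius and $C$ depend on $t_0$.

\subsection{A uniform sector at the endpoints}

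Let $y_\omega\in\partial K$ be the point with outer normal $\omega$. Near it, $\partial K$ is parametrized by
\[
y(u)=y_\omega+u-f_\omega(u)\omega,\qquad u\in\omega^\perp,
\]
where $f_\omega$ is convex, $f_\omega(0)=0$ and $\nabla f_\omega(0)=0$. In these coordinates $G\,d\mu=\widetilde G(u)\,du$, with $\widetilde G(u)=G(y(u))/\big(\omega\cdot\nabla\rho_0(y(u))\big)$. By compactness, there is $r_0>0$ such that $f_\omega$ and $\widetilde G$ are holomorphic on the complex ball $|u|<4r_0$ for all $\omega$, with bounds $C$ and $C\|G\|$.

Since $\partial K$ contains no segment, there is $t_0>0$ such that each cap $\{y\in\partial K:\omega\cdot y\geq h_K(\omega)-t_0\}$ lies in $\{y(u):|u|<r_0\}$. For $\be\in S_\omega$, the function $g(r)=f_\omega(r\be)$ is strictly increasing on $[0,4r_0)$. Polar coordinates in $\omega^\perp$ give
\begin{equation}\label{e:J-top}
J_{\omega,G}(h_K(\omega)-t)=\int_{S_\omega}\widetilde G(r\be)\,r^{d-2}\,\partial_tr\,d\be,\qquad r=g^{-1}(t),\quad0<t\leq t_0 .
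\end{equation}
We claim that there is $C_1>1$, independent of $(\omega,\be)$, such that
\begin{equation}\label{e:doubling}
\sup_{|z|\leq2r}|g(z)|\leq C_1\,g(r),\qquad0<r\leq r_0 .
\end{equation}

The functions $g$ form a compact family of nonzero holomorphic functions on $\{|z|<4r_0\}$. It therefore suffices to prove \eqref{e:doubling} for $g$ near a given member $g_0$. Choose a circle centered at $0$, of radius in $(2r_0,3r_0)$, on which $g_0$ does not vanish. For $g$ near $g_0$, let $P$ be the monic polynomial with the same zeros as $g$ inside the circle. Its degree is constant and its zeros stay away from the circle. So $|g/P|$ is uniformly bounded above and below on the circle, and hence inside it. For polynomials of a fixed degree, scaling and equivalence of norms give $\sup_{|z|\leq2r}|P|\leq C\sup_{[0,r]}|P|$. Since $g$ is increasing, \eqref{e:doubling} follows.

Iterating \eqref{e:doubling} gives $g^{-1}(t)\leq Ct^\beta$, where $2^{1/\beta}=C_1$. Now fix $0<t\leq t_0$, and put $r=g^{-1}(t)$ and $H(z)=g(r+rz)/t$. By \eqref{e:doubling}, $|H|\leq C_1$ on the unit disc. Moreover $H(0)=1$, and convexity gives $H'(0)=rg'(r)/g(r)\geq1$. Hence $H$ has a holomorphic inverse on a disc $D(1,2\delta_1)$, with values in the unit disc, where $\delta_1$ depends only on $C_1$.

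It follows that $g^{-1}$ extends holomorphically to $D(t,2\delta_1t)$, with $|g^{-1}|\leq2r\leq\min(2r_0,Ct^\beta)$. Its derivative is at most $Ct^{\beta-1}$ on $D(t,\delta_1t)$. Inserting this in \eqref{e:J-top} and using \S\ref{ss:middle}, we obtain item (1) after decreasing $\delta_1$.

\subsection{The positively curved case}

Here $g''(0)\geq c$ uniformly. The equation $g(r)=w^2$ thus has a solution $r(w,\be)$ which is holomorphic on a uniform disc about $w=0$ and positive for $w>0$. By uniqueness, $r(-w,-\be)=-r(w,\be)$. With $t=w^2$, the integral \eqref{e:J-top} becomes
\[
\frac{w^{d-3}}2\int_{S_\omega}\widetilde G(r\be)\,(r/w)^{d-2}\,\partial_wr\,d\be .
\]
The integrand is invariant under $(w,\be)\mapsto(-w,-\be)$. So the last integral is even in $w$, and hence holomorphic in $t$ on a uniform disc. Together with \S\ref{ss:middle}, this proves item (2).

\subsection{Convergent expansions}

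We use two facts about globally subanalytic functions.
\begin{itemize}
\item If $\phi(t,u)$ is globally subanalytic and integrable in $u$ for every $t$, then $\int\phi(t,u)\,du$ belongs to the algebra generated by the globally subanalytic functions of $t$ and the logarithms of the positive ones; see \cite{CLR} and \cite[Theorem~1.3]{CM}.
\item A globally subanalytic function of one variable is given by a convergent Puiseux series for small $t>0$; see \cite{vdD}.
\end{itemize}
Fix $\omega$, and apply these facts to the real and imaginary parts of $\int_{\{|u|\leq r_0,\,f_\omega(u)\leq t\}}\widetilde G(u)\,du$. For small $t>0$, this integral is a polynomial in $\ln t$ whose coefficients are convergent Puiseux series. It tends to $0$ with $t$, so only positive exponents occur. Differentiation yields \eqref{e:puiseux}, with an integer $q$ that may depend on $G$.

Let $\mathcal B_q$ be the set of $G\in\mathcal B$ for which \eqref{e:puiseux} holds with $A_{pj}$ holomorphic and bounded by $q$ on $\{|t|<1/q\}$. We have just seen that $\mathcal B=\bigcup_q\mathcal B_q$. Each $\mathcal B_q$ is convex and symmetric, and it is closed by Montel's theorem and item (1). By Baire's theorem, some $\mathcal B_q$ contains a ball about $0$. This proves item (3) and completes the proof of Proposition~\ref{p:sections}. \qed

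\section{Analyzing a single mode and proof of Proposition~\ref{p:single}}\label{s:single}

Throughout this section $\xi\neq0$ and $\omega=\xi/|\xi|$. We write $\Sigma_\xi=i[-h_K(-\xi),h_K(\xi)]$.

\subsection{Continuation around the segment $\Sigma_\xi$}

\begin{lemma}\label{l:segment}
The function $F_\xi$ extends holomorphically to $\C\setminus\Sigma_\xi$.
\end{lemma}

\begin{proof}
We prove this for $\int_{\R^d}e^{-s\rho+i\xi\cdot x}dx$ and for an arbitrary pair $(K,K_0)$. Suppose first that both sets are smooth and positively curved. As in \cite{DLR}, parametrize $\R^d\setminus K_0$ by $x=\nabla h_{K_0}(n)+t\nabla h_K(n)$, with $n\in\IS^{d-1}$ and $t=\rho(x)>0$. The Jacobian is
\[
h_K(n)\det\big((\nabla^2h_{K_0}+t\nabla^2h_K)|_{n^\perp}\big)=\sum_{\ell=0}^{d-1}\Omega_\ell(n)t^\ell .
\]
Here $\Omega_\ell\geq0$, and integration over $0<t<1$ gives $\int\Omega_\ell\,dn\leq d\Vol(K_0+K)$. The integral under study equals
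\[
\int_{K_0}e^{i\xi\cdot x}dx+\sum_{\ell=0}^{d-1}\ell!\int_{\IS^{d-1}}\frac{e^{i\xi\cdot\nabla h_{K_0}(n)}\,\Omega_\ell(n)}{(s-i\xi\cdot\nabla h_K(n))^{\ell+1}}\,dn .
\]
This is holomorphic off $\Sigma_\xi$, with a bound depending only on $\Vol(K_0+K)$ and $\dist(s,\Sigma_\xi)$. A general pair is a Hausdorff limit of smooth positively curved pairs. The corresponding integrals converge for $\Re s>0$, and Vitali's theorem concludes the proof.
\end{proof}

\subsection{Reduction to hyperplane sections}

For $y\in\partial K$ and $r$ large, the equation $\rho(ry)=t$ reads $1/t=r^{-1}/\trho(y,r^{-1})$, and $\trho(y,0)=1$. By the implicit function theorem, its solution has the form
\[
r=t+\alpha(y,1/t),
\]
with $\alpha$ analytic near $\partial K\times\{0\}$. Extend $\alpha$ to be homogeneous of degree zero in $y$. Choose a large $t_1$ and a complex neighborhood $\mathcal N$ of $\partial K$ such that $\alpha$ is holomorphic near the compact set $\overline{\mathcal N}\times\{|\eps|\leq2/t_1\}$. These choices do not depend on $\xi$. Up to an entire function, $F_\xi(s)$ equals
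\[
\int_{\partial K}\int_{t_1}^\infty e^{-t(s-i\xi\cdot y)}\,t^{d-1}\,b(y,1/t)\,dt\,d\mu(y),\qquad
b=e^{i\alpha\,\xi\cdot y}(1+\eps\alpha)^{d-1}(1-\eps^2\partial_\eps\alpha).
\]
Write $b(y,\eps)=\sum_{k\geq0}b_k(y)\eps^k$. Then $b_k\in\mathcal B$, $\|b_k\|\leq C_\xi(t_1/2)^k$, and $b_0$ has no zero. Define
\[
L_k(w)=(-\partial_w)^{d-1-k}\frac1w\quad(0\leq k<d),\qquad L_{d+n}(w)=-\frac{(-w)^n}{n!}\ln w\quad(n\geq0).
\]
For $k<d$, the integral $\int_{t_1}^\infty e^{-tw}t^{d-1-k}dt$ differs from $L_k(w)$ by an entire function. For $k=d+n$, the classical series of the exponential integral gives
\[
\int_{t_1}^\infty e^{-tw}t^{-n-1}dt=L_{d+n}(w)+c_n\frac{(-w)^n}{n!}-t_1^{-n}\sum_{j\neq n}\frac{(-t_1w)^j}{(j-n)\,j!},\qquad c_n=O(\ln(n+2)).
\]
The last two terms are entire and bounded by $Ct_1^{-n}e^{2t_1|w|}$, so they can be summed against the $b_{d+n}$. We conclude that, for $\Re s>0$ and some entire function $E_\xi$,
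\begin{equation}\label{e:repr}
F_\xi(s)=E_\xi(s)+\sum_{k\geq0}\int_{I_\omega}J_{\omega,b_k}(\tau)\,L_k(s-i|\xi|\tau)\,d\tau .
\end{equation}
Thanks to the factor $1/n!$ in $L_{d+n}$, this series converges locally uniformly, and so do its variants below.

\subsection{Moving the cut}

Choose $\delta_0$ such that $\delta_0\max_{\IS^{d-1}}h_K<\delta_1\min_{\IS^{d-1}}h_K$, with $\delta_1$ given by Proposition~\ref{p:sections}. Let $\mathcal D$ be the bounded domain enclosed by $\Sigma_\xi\cup\cC_\xi$. The rhombus $i|\xi|\mathcal R_\omega$ is convex and contains the points $-\delta h_K(\pm\xi)$. It therefore contains $\overline{\mathcal D}$, except for the two endpoints of $\Sigma_\xi$.

For $\Re s>0$, we may thus replace $I_\omega$ in \eqref{e:repr} by the path $(i|\xi|)^{-1}\cC_\xi$. Small arcs around the endpoints contribute nothing in the limit, because $\beta>0$. Let $V$ be the union of $\mathcal D$, the open segment $\Sigma_\xi$ and the right half-plane. This open set is simply connected and disjoint from $\cC_\xi$. Hence $\ln(s-\zeta)$ has a continuous branch on $V\times\cC_\xi$ which is principal for $\Re s>0$, and the deformed integral extends $F_\xi$ holomorphically to $V$.

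Lemma~\ref{l:segment} extends $F_\xi$ to $\C\setminus\overline{\mathcal D}$. The intersection of this set with $V$ is the right half-plane, and their union is $\C\setminus\cC_\xi$. The two extensions therefore define a holomorphic function on $\C\setminus\cC_\xi$. If $\partial K$ is positively curved, decrease $\delta_0$ so that $\delta_0\max_{\IS^{d-1}}h_K<\delta_1$. The same argument then applies to $\cC'_\xi$, by Proposition~\ref{p:sections}(2).

\subsection{The singularities at the endpoints}

Since $F_\xi(s)=\overline{F_{-\xi}(\bar s)}$, it is enough to consider $\lambda=ih_K(\xi)$. Put $w=s-\lambda$ and $u=|\xi|(h_K(\omega)-\tau)$, so that $s-i|\xi|\tau=w+iu$. Fix a small $\eta>0$. The part $u\geq\eta$ of \eqref{e:repr} is holomorphic near $w=0$. On $0<u<\eta$ we insert \eqref{e:puiseux}, with the same $q$ for all the $b_k$.

The terms with $k<d$ then give finitely many $w$-derivatives, of order at most $d-1$, of integrals
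\[
\int_0^\eta u^\gamma(\ln u)^j\frac{A(u)}{w+iu}\,du,\qquad\gamma=\frac pq-1 .
\]
Because the bounds in Proposition~\ref{p:sections}(3) are linear in $\|b_k\|$, the terms with $k\geq d$ add up to finitely many integrals
\[
\int_0^\eta u^\gamma(\ln u)^jA(u,w)\ln(w+iu)\,du .
\]
In both cases, $A$ is holomorphic for $|u|<2\eta$ and $w\in\C$. Lemma~\ref{l:model} now gives \eqref{e:sing}, after replacing $q$ by a multiple. If $\partial K$ is positively curved, Proposition~\ref{p:sections}(2) allows us to use only $\gamma=(d-3)/2$ and $j=0$, and Lemma~\ref{l:model} gives \eqref{e:sing-curved}. This proves Proposition~\ref{p:single}. \qed

\section{Analyzing high frequencies and proof of Proposition~\ref{p:high}}\label{s:high}

Let $G_s=(-\Delta)^d(\chi e^{-s\rho})$. For $\Re s>0$, integration by parts gives
\[
F_\xi(s)=|\xi|^{-2d}\int_{\R^d}G_s(x)e^{i\xi\cdot x}dx .
\]
On $\mathcal W\cap\{|\Re z|>R_0+2\}$, the function $G_s$ extends as the product of $e^{-s\rho}$ and a polynomial of degree $2d$ in $s$ with bounded holomorphic coefficients.

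Put $\psi(x)=a\max(|x|-R_0-3,0)$ and $\omega=\xi/|\xi|$. For $z=x+it\psi(x)\omega$ with $0\leq t\leq1$, we have $|\rho(z)-\rho(x)|\leq Ct\psi(x)$. So, if $\Re s>0$ and $C|s|\leq|\xi|$, then $|e^{-s\rho(z)+i\xi\cdot z}|\leq e^{-\rho(x)\Re s}$. Cauchy's theorem on each line parallel to $\omega$ therefore yields
\[
F_\xi(s)=|\xi|^{-2d}\int_{\R^d}G_s(x+i\psi(x)\omega)\,e^{i\xi\cdot x-|\xi|\psi(x)}\,(1+i\omega\cdot\nabla\psi(x))\,dx .
\]
We also have $|\rho(x+i\psi(x)\omega)|\leq C_2(1+\psi(x))$ for some $C_2$. For every complex $s$ with $2C_2|s|\leq|\xi|$, the integrand is thus bounded by
\[
C(1+|s|)^{2d}e^{C_2|s|}e^{-|\xi|\psi(x)/2}.
\]
The last factor has a uniformly bounded integral for $|\xi|\geq1$. This gives both the extension and the estimate. \qed

\section{Natural boundaries and proof of Theorem~\ref{t:converse}}\label{s:converse}

In this section $(K,K_0)$ is arbitrary. We assume that the set of $(A,\theta)$ for which $i\R$ is not a natural boundary is not meagre, and we prove that $(K,K_0)$ is analytic at infinity. We use $B=A^{-T}$ as a parameter in place of $A$.

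\subsection{Exponential decay of smoothed lattice sums}

The function $\mathcal S_{B,\theta}(s)=\sum_{x\in\Gamma}e^{-s\rho(x)}$ differs from $\cP_\Gamma$ by a constant, and it is continuous in $(B,\theta)$ for $\Re s>0$. For $\tau_0\in\mathbb Q\setminus\{0\}$ and $n\geq1$, consider the set of $(B,\theta)$ such that $\mathcal S_{B,\theta}$ extends holomorphically to $D(i\tau_0,1/n)$ with modulus at most $n$. These countably many sets are closed by Montel's theorem, and their union is not meagre. So one of them contains a set
\[
\mathcal U=\{B:\|B-B_0\|\leq2r_1\}\times\mathcal V\subset\GL_d(\R)\times\T^d,
\]
with $r_1>0$ and $\mathcal V$ open and nonempty. We fix the corresponding $\tau_0$ and put $r=1/n$. For large $T$, define
\[
f_T(x)=\frac{e^{-i\tau_0\rho(x)}}{\sqrt{2\pi T}}\int_{T/4}^{4T}e^{-\frac{(\rho(x)-t)^2}{2T}}\,dt .
\]
The functions $f_T$ are uniformly Lipschitz and satisfy $\|f_T\|_{L^1}\leq CT^d$. Moreover,
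\begin{equation}\label{e:fT}
f_T=e^{-i\tau_0\rho}+O(e^{-cT})\ \text{ on }\{T/2\leq\rho\leq2T\},\qquad f_T=O(e^{-cT})\ \text{ on }\{\rho\leq T/8\}.
\end{equation}

\begin{lemma}\label{l:sums}
Uniformly for $(B,\theta)\in\mathcal U$, we have $\sum_{x\in\Gamma}f_T(x)=O(e^{-cT})$.
\end{lemma}

\begin{proof}
Let $\eta=r^2/64$. Fourier inversion for the Gaussian gives
\[
\sum_{x\in\Gamma}f_T(x)=\frac1{2\pi i}\int_{T/4}^{4T}\int_{\Re z=\eta}e^{Tz^2/2+tz}\,\mathcal S_{B,\theta}(i\tau_0+z)\,dz\,dt .
\]
Replace the part $|\Im z|\leq r/2$ of the line by the other three sides of the rectangle $\{|\Re z|\leq\eta,\ |\Im z|\leq r/2\}$. On the new contour, $\mathcal S_{B,\theta}(i\tau_0+z)$ is uniformly bounded. Where $|\Im z|\geq r/2$, the real part of the exponent is at most $T(5\eta-|\Im z|^2/2)\leq-T|\Im z|^2/8$. Where $\Re z=-\eta$, it is at most $T(\eta^2/2-\eta/4)\leq-T\eta/8$.
\end{proof}

\subsection{Isolating one frequency}

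We write $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

\begin{lemma}\label{l:frequency}
There are $R,C,c>0$ such that $|\widehat f_T(\xi)|\leq Ce^{-cT}$ for all $\xi\in\R^d$ with $|\xi|\geq R$ and all large $T$.
\end{lemma}

\begin{proof}
Let $\phi(\theta)=\sum_{k\in\Z^d}\phi_ke^{-ik\cdot\theta}$ be supported in $\mathcal V$, with $(\phi_k)\in\ell^1$. Integrating Lemma~\ref{l:sums} against $\phi$ gives
\begin{equation}\label{e:tested}
\Big|\sum_k\phi_k\widehat f_T(Bk)\Big|\leq Ce^{-cT}\sum_k|\phi_k|,\qquad\|B-B_0\|\leq2r_1 .
\end{equation}
Fix a smooth function $\sum_k\gamma_ke^{-ik\cdot\theta}$ supported in $\mathcal V$, with $\gamma_0=1$. Fix also $L>1$ with $\sum_{|k|\geq L}|\gamma_k|\leq1/2$.

\emph{Choice of a lattice.} We claim that there are $R,\nu>0$ such that every $\xi$ with $|\xi|\geq R$ can be written as $B_1k_0$, where $k_0\in\Z^d$, $\|B_1-B_0\|\leq r_1$ and
\begin{equation}\label{e:direction}
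\dist(k,\R k_0)>2\nu\qquad\text{for all }k\in\Z^d\text{ with }0<|k|<L .
\end{equation}
Let $\kappa=r_1/(2\|B_0\|)$. Since $d\geq2$, there is a finite $\kappa$-dense set $\Theta\subset\IS^{d-1}$, none of whose elements is parallel to such a $k$. Let $3\nu$ be the least distance from such a $k$ to a line $\R\be$ with $\be\in\Theta$. Given $\xi$, put $\zeta=B_0^{-1}\xi$, choose $\be\in\Theta$ within $\kappa$ of $\zeta/|\zeta|$, and let $k_0$ be a point of $\Z^d$ nearest to $|\zeta|\be$. For large $|\xi|$, condition \eqref{e:direction} holds and $|\zeta-k_0|\leq2\kappa|k_0|$. The matrix $B_1=B_0+(\xi-B_0k_0)k_0^T/|k_0|^2$ then has the required properties.

\emph{Choice of $\phi$.} Let $\Pi$ be the orthogonal projection onto $k_0^\perp$, and let $S=\{k\in\Z^d:|\Pi k|\leq\nu\}$. By \eqref{e:direction}, distinct points of $S$ are at distance at least $L$. The operator $\mathsf a\mapsto(\gamma*\mathsf a)|_S$ on $\ell^1(S)$ is therefore within $1/2$ of the identity. So there is $\mathsf a\in\ell^1(S)$, of norm at most $2$, such that $\phi_k:=(\gamma*\mathsf a)_k$ equals $1$ at $k_0$ and vanishes on $S\setminus\{k_0\}$. The corresponding function $\phi$ is supported in $\mathcal V$, and $\sum_k|\phi_k|\leq2\sum_k|\gamma_k|$ independently of $\xi$.

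\emph{Averaging.} Let $W$ be a random $d\times d$ matrix with independent centered Gaussian entries of variance $1/T$. We apply \eqref{e:tested} to $B=B_1+W\Pi$. The event $\|W\|>r_1$ has probability $O(e^{-cT})$, and $|\widehat f_T|\leq CT^d$ everywhere. Taking expectations, we obtain
\[
\sum_k\phi_k\int_{\R^d}f_T(x)\,e^{-iB_1k\cdot x}\,e^{-\frac{|x|^2|\Pi k|^2}{2T}}\,dx=O(e^{-cT}).
\]
The term $k=k_0$ is $\widehat f_T(\xi)$, and the other terms with $k\in S$ vanish. For $k\notin S$, the integral is at most $\int|f_T|e^{-\nu^2|x|^2/(2T)}dx$. This is $O(e^{-cT})$, by \eqref{e:fT} on $\{\rho\leq T/8\}$ and because $|x|\geq cT$ elsewhere. None of the constants depends on $\xi$.
\end{proof}

\subsection{Holomorphic approximation of the distance}

\begin{lemma}\label{l:approx}
For each $y_0\in\partial K$, there are a ball $\Omega\subset\C^d$ centered at $y_0$ and, for small $\eps>0$, uniformly bounded holomorphic functions $\mathsf r_\eps$ on $\Omega$, real on $\Omega\cap\R^d$, such that
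\begin{equation}\label{e:approx}
\mathsf r_\eps=\rho_\eps+O(e^{-c/\eps})\qquad\text{on }\Omega\cap\R^d .
\end{equation}
\end{lemma}

\begin{proof}
The function $v_T(z)=(2\pi)^{-d}\int_{|\xi|\leq R}\widehat f_T(\xi)e^{i\xi\cdot z}d\xi$ is entire and bounded by $CT^de^{R|\Im z|}$. Choose $\varphi$ with $\widehat\varphi\in C_c^\infty$ equal to $1$ on the unit ball, and put $\varphi_N=N^d\varphi(N\cdot)$ for $N\geq R$. The Lipschitz bound gives $|f_T-f_T*\varphi_N|\leq C/N$, and Lemma~\ref{l:frequency} gives $|f_T*\varphi_N-v_T|\leq CN^de^{-cT}$. Taking $N=e^{cT/(d+1)}$, we see that $f_T-v_T$ is exponentially small, uniformly on $\R^d$.

Put $u_\eps(z)=v_{1/\eps}(z/\eps)$. On a fixed small ball about $y_0$ we have $|u_\eps|\leq e^{C/\eps}$. At the real points of this ball, \eqref{e:rho} and \eqref{e:fT} give
\[
u_\eps=e^{-i\tau_0\rho_\eps/\eps}+O(e^{-c/\eps}).
\]
The holomorphic function $u_\eps(z)\overline{u_\eps(\bar z)}-1$ is thus $O(e^{C/\eps})$ on the ball and $O(e^{-c/\eps})$ at its real points. By Lemma~\ref{l:smallness}(1), its modulus is at most $1/2$ on a smaller ball independent of $\eps$. On that ball, $e^{-C/\eps}\leq|u_\eps|\leq e^{C/\eps}$.

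Hence $\mathsf r_\eps=(i\eps/\tau_0)\ln u_\eps$ is holomorphic there, and its imaginary part is uniformly bounded. For a suitable branch of the logarithm it satisfies \eqref{e:approx}, since the real ball is connected. The Borel--Carath\'eodory inequality bounds $\mathsf r_\eps$ uniformly on the ball $\Omega$ of half the radius. Finally, we replace $\mathsf r_\eps(z)$ by $\frac12(\mathsf r_\eps(z)+\overline{\mathsf r_\eps(\bar z)})$.
\end{proof}

\subsection{Removing the error term: end of the proof of Theorem~\ref{t:converse}}

\emph{Step 1: $\partial K$ is analytic and each $Z(y)$ is a point.} By Vitali's theorem, $\mathsf r_\eps$ converges locally uniformly on $\Omega$ to a holomorphic extension $\mathsf r_0$ of $\rho_0$. Since $y_0$ is arbitrary, $\partial K$ is analytic, and Lemma~\ref{l:rays} applies.

Suppose that the convex set $Z(y_0)$ contains two points $z\neq z'$. By Lemma~\ref{l:rays}(1), the function $t\mapsto\mathsf r_\eps(y_0+\eps z+t(z'-z))$ equals $1+O(e^{-c/\eps})$ on $[0,\eps]$. For $k\geq1$, its divided difference at the points $j\eps/k$, $0\leq j\leq k$, is therefore $O(\eps^{-k}e^{-c/\eps})$. Letting $\eps\to0$, we find that all derivatives of $t\mapsto\rho_0(y_0+t(z'-z))$ vanish at $0$. Then $\partial K$ contains a segment, which is impossible. Thus $Z(y)=\{X(y)\}$ for every $y\neq0$. The map $X$ is continuous, because its graph is closed and $K_0$ is compact.

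\smallskip
\emph{Step 2: $X$ is holomorphic off a hypersurface.} Put $q_\eps=\mathsf r_\eps^2/2$ and $\Omega'=\{z\in\Omega:\det\nabla^2q_0(z)\neq0\}$. The matrix $\nabla^2Q_0$ is positive definite at a point of $\partial K$ farthest from $0$. Its determinant is analytic on the connected set $\R^d\setminus\{0\}$, so it vanishes on no open set. Hence $\Omega'$ is connected, and $\Omega'\cap\R^d$ is dense in $\Omega\cap\R^d$.

For $y$ in a compact subset of $\Omega'$ and $\eps$ small, the equation $\nabla q_\eps(x)=\nabla q_0(y)$ has a unique solution $x_\eps(y)$ near $y$. It is holomorphic in $y$, real for real $y$, and it tends to $y$ uniformly. Set
\[
\Phi_\eps(y)=\frac1\eps\Big((x_\eps(y)-y)\cdot\nabla q_0(y)-q_\eps(x_\eps(y))+q_0(y)\Big).
\]
Then $\Phi_\eps=O(1/\eps)$ on compact subsets of $\Omega'$.

Let $\mathbf B$ be a closed real ball in $\Omega'$, let $y$ lie in the concentric ball of half the radius, and put $\eta=\nabla Q_0(y)$. For small $\eps$, the function $q_\eps$ is convex on $\mathbf B$, so $\eta\cdot x-q_\eps(x)$ attains its maximum over $\mathbf B$ at $x_\eps(y)$. By \eqref{e:approx}, this maximum is exponentially close to the one computed in Lemma~\ref{l:rays}(3). Therefore
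\[
\Phi_\eps(y)=h_{K_0}(\nabla Q_0(y))+O(e^{-c/\eps})
\]
uniformly on the smaller ball.

By Lemma~\ref{l:smallness}(2), the differences $\Phi_{1/n}-\Phi_{1/(n+1)}$ are exponentially small on every compact subset of $\Omega'$. So $\Phi_{1/n}$ converges to a holomorphic function $\Phi$ on $\Omega'$, equal to $h_{K_0}\circ\nabla Q_0$ at all real points. Near these points $\nabla Q_0$ is a diffeomorphism, and $X=\nabla h_{K_0}\circ\nabla Q_0$. Hence the formula $X=(\nabla^2q_0)^{-1}\nabla\Phi$ extends $X$ holomorphically to $\Omega'$.

\smallskip
\emph{Step 3: extension across the hypersurface.} Near $\Omega'\times\{0\}$, the equation $y+\eps X(y)=z$ has a holomorphic solution $y(z,\eps)$ with $y(z,0)=z$. Put $\rho^\flat(z,\eps)=\mathsf r_0(y(z,\eps))$. By Lemma~\ref{l:rays}(1), $\rho^\flat(z,\eps)=\rho_\eps(z)$ for real $z$ and small $\eps\geq0$, locally uniformly in $z\in\Omega'$. From \eqref{e:approx} and Lemma~\ref{l:smallness}(2), we get
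\begin{equation}\label{e:flat-close}
\rho^\flat(\cdot,\eps)-\mathsf r_\eps=O(e^{-c_M/\eps})\quad\text{on every compact set }M\subset\Omega',\quad\text{as }\eps\to0^+ .
\end{equation}

Take real orthonormal coordinates $(z',z_d)$ centered at $y_0$ in which $\det\nabla^2q_0(0,\cdot)\not\equiv0$. There is a polydisc $\mathbf D=\{|z_j|<a_1\ (j<d),\ |z_d|<a_2\}$, relatively compact in $\Omega$, such that $\overline{\mathbf D}\cap\{|z_d|=a_2\}\subset\Omega'$. The function
\[
\trho(z,\eps):=\frac1{2\pi i}\int_{|\zeta|=a_2}\frac{\rho^\flat(z',\zeta,\eps)}{\zeta-z_d}\,d\zeta
\]
is holomorphic on $\mathbf D\times\{|\eps|<\eps_1\}$ for some $\eps_1>0$.

Fix $z\in\mathbf D\cap\Omega'$. By \eqref{e:flat-close} and Cauchy's formula for $\mathsf r_\eps$, both $\trho(z,\eps)$ and $\rho^\flat(z,\eps)$ are exponentially close to $\mathsf r_\eps(z)$ as $\eps\to0^+$. Their difference is holomorphic near $\eps=0$, so it vanishes identically. Thus $\trho=\rho^\flat$ near $(\mathbf D\cap\Omega')\times\{0\}$.

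\smallskip
\emph{Step 4: identification.} By Step 3, for real $y\in\Omega'$ close to $y_0$, the identity
\begin{equation}\label{e:on-rays}
\trho(y+\eps X(y),\eps)=\rho_0(y)
\end{equation}
holds for small $\eps$. Since $X(y)\in K_0$, the left side is analytic on an interval $|\eps|<\eps_2$ independent of $y$. So \eqref{e:on-rays} holds on that whole interval. By continuity of $X$, it then holds for all real $y$ close to $y_0$.

By Lemma~\ref{l:rays}(2), every real $(x,\eps)$ near $(y_0,0)$ with $\eps\geq0$ has the form $(y+\eps X(y),\eps)$ with $y$ close to $y_0$. Lemma~\ref{l:rays}(1) and \eqref{e:on-rays} then give $\trho(x,\eps)=\rho_\eps(x)$. Since $y_0\in\partial K$ is arbitrary, $(K,K_0)$ is analytic at infinity. \qed

\section{Flat points in the plane and proof of Theorem~\ref{t:flat}}\label{s:flat}

\subsection{A complex critical value}

Let $y_0\in\partial K$ be a point of zero curvature, with outer unit normal $\mathbf n$ and unit tangent $\be$. Near $y_0$, the boundary is parametrized by $y(u)=y_0+u\be-f(u)\mathbf n$, where $f(u)=\kappa u^m+O(u^{m+1})$, $\kappa>0$, and $m\geq4$ is even. For a small $\sigma_0$, consider the open cone
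\[
\mathcal O=\{\xi=N(\mathbf n+m\kappa\sigma^{m-1}\be):\ N>0,\ 0<\sigma<\sigma_0\}.
\]
For $\xi\in\mathcal O$ we have
\[
\xi\cdot y(\sigma v)=\xi\cdot y_0-N\kappa\sigma^mp_\sigma(v),\qquad p_\sigma(v)=\frac{f(\sigma v)}{\kappa\sigma^m}-mv .
\]
The function $p_\sigma(v)$ is holomorphic in $(\sigma,v)$ for $|\sigma v|$ small, and $p_0(v)=v^m-mv$. The critical points of $p_0$ are the $(m-1)$-th roots of unity $\zeta$. They are nondegenerate, and their critical values $-(m-1)\zeta$ are distinct. Hence the $m$ roots of $p_0(v)=t$ are holomorphic on the disc $|t|<m-1$.

Two of these roots are real for real $t$. We call them $v_-<v_+$; they satisfy $v_-(0)=0$ and $v_+(0)=m^{1/(m-1)}$, and they merge at $t=-(m-1)$. For $\zeta\neq1$, the symmetry $v(t)\mapsto\zeta v(t/\zeta)$ permutes the roots, fixes $v_-$ and moves $v_+$. So at $t=-(m-1)\zeta$, the root $v_-$ has a square root branch point, while $v_+$ is regular. We use the critical value
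\[
t_*=(m-1)e^{-i\pi/(m-1)},\qquad\Re t_*>0,\quad\Im t_*<0 .
\]

By the implicit function theorem and Rouch\'e's theorem, this picture persists for small $\sigma$. Namely, $p_\sigma$ has a nondegenerate critical value $t(\sigma)$, analytic in $\sigma$, with $t(0)=t_*$. The two real roots $v_\pm$ of $p_\sigma(v)=t$ continue along the vertical segment from $\Re t(\sigma)$ to $t(\sigma)$. At its end, $v_+$ is regular and $v_-$ has a square root branch point. We set
\[
s(\xi)=i\big(\xi\cdot y_0-N\kappa\sigma^mt(\sigma)\big).
\]
For small $\sigma_0$, we have $\Im s(\xi)>0$ and $-\Re s(\xi)\asymp N\sigma^m$.

\begin{lemma}\label{l:blowup}
For $\xi\in\mathcal O$, the function $F_\xi$ continues analytically along the horizontal segment $[i\Im s(\xi),s(\xi))$. On this segment, $|F_\xi(s)|\asymp|s-s(\xi)|^{-3/2}$ as $s\to s(\xi)$.
\end{lemma}

\begin{proof}
Write $s=i|\xi|z$, $s(\xi)=i|\xi|z_*$ and $J_k=J_{\omega,b_k}$. Define $t$ by $|\xi|z=\xi\cdot y_0-N\kappa\sigma^mt$. For real $z$ near $\Re z_*$, the line $\omega\cdot y=z$ meets $\partial K$ at the two points $y(\sigma v_\pm(t))$. Therefore
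\[
J_k(z)=c_\xi\big(\widetilde b_k(\sigma v_+(t))\,v_+'(t)-\widetilde b_k(\sigma v_-(t))\,v_-'(t)\big),\qquad\widetilde b_k(u)=\frac{b_k(y(u))}{\mathbf n\cdot\nabla\rho_0(y(u))},
\]
with $c_\xi>0$. So $J_k$ continues along $[\Re z_*,z_*)$, and $|J_k(z)|\leq C_\xi\|b_k\|\,|z-z_*|^{-1/2}$. Since $b_0$ has no zero, we also have $|J_0'(z)|\asymp|z-z_*|^{-3/2}$ near $z_*$.

Let $F^-_\xi$ be the holomorphic function on $\{\Re s<0\}$ given by the right side of \eqref{e:repr}, with the argument of $s-i|\xi|\tau$ taken in $(\pi/2,3\pi/2)$. By Plemelj's formula, the boundary values at $z\in I_\omega$ satisfy
\[
F_\xi-F^-_\xi=\frac{2\pi i}{|\xi|^2}J_0'(z)+\frac{2\pi}{|\xi|}J_1(z)+2\pi i\sum_{n\geq0}\int_z^{h_K(\omega)}J_{n+2}(\tau)\frac{(i|\xi|(\tau-z))^n}{n!}\,d\tau .
\]
This identity continues $F_\xi$ along the segment. As $z\to z_*$, the function $F_\xi^-$ and the series stay bounded, and the term $J_0'$ dominates the term $J_1$.
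\end{proof}

\subsection{End of the proof of Theorem~\ref{t:flat}}

We first show that, for generic $B=A^{-T}$, no point $s(\xi)$ with $\xi\in\Gamma^*\cap\mathcal O$ lies on $\Lambda+\R_-$. For $k,k'\in\Z^2\setminus\{0\}$, consider the locally closed set
\[
\{B:\ Bk\in\mathcal O,\ \Im s(Bk)=h_K(Bk')\}.
\]
It suffices to see that its interior is empty. If $k'$ is not parallel to $k$, we can rescale $Bk'$ while keeping $Bk$ fixed, and this destroys the equality. If $k'=qk$ with $q\in\mathbb Q$, an interior point would make $\Im s(\xi)$ equal to the convex function $h_K(q\xi)$ on an open subcone of $\mathcal O$. But on the line $N=1$, with coordinate $x=m\kappa\sigma^{m-1}$, the function $\Im s(\xi)$ is an affine function minus $x^{m/(m-1)}\Psi(x^{1/(m-1)})$. Here $\Psi$ is analytic, and $\Psi(0)>0$ because $\Re t_*>0$. This is strictly concave when $\sigma_0$ is small, a contradiction.

Fix such a $B$, and fix $\delta>0$. The lattice $\Gamma^*$ contains points with $1\leq\xi\cdot\be\leq C$ and $N=\xi\cdot\mathbf n$ arbitrarily large. For these points $\sigma^{m-1}\asymp1/N$, so
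\[
-\Re s(\xi)\asymp|\xi|^{-1/(m-1)}\longrightarrow0 .
\]
Choose $\xi_0\in\Gamma^*\cap\mathcal O$ with $\Re s(\xi_0)>-\delta$. By Proposition~\ref{p:high}, there is $M\geq|\xi_0|$ such that, for every $\theta$, the part $|\xi|>M$ of \eqref{e:poisson} is holomorphic on $\{|s|<2|s(\xi_0)|\}$.

Let $\Theta_\delta$ be the set of $\theta$ for which $\cP_\Gamma$ extends meromorphically to $\{\Re s>-\delta\}\setminus(\Lambda+\R_-)$. Suppose that the vectors $(e^{-ik\cdot\theta})_{|Bk|\leq M}$, for $\theta\in\Theta_\delta$, span the whole space. A linear combination of the identities \eqref{e:poisson} then continues $F_{\xi_0}$ meromorphically to a neighborhood of the closed segment $[i\Im s(\xi_0),s(\xi_0)]$. This contradicts the exponent $-3/2$ in Lemma~\ref{l:blowup}. Hence $\Theta_\delta$ lies in the zero set of a nonzero trigonometric polynomial, and it has measure zero. Taking $\delta=1/n$ for all $n\geq1$ concludes the proof. \qed

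\appendix

\section{Model integrals with power and logarithmic singularities}

\begin{lemma}\label{l:model}
Let $\gamma>-1$, let $j\geq0$ be an integer, and let $A(u,w)$ be holomorphic for $|u|<2\eta$, $|w|<\eta$. Put $j'=j+1$ if $\gamma$ is an integer, and $j'=j$ otherwise. For small $w$ with $\Re w>0$,
\[
\int_0^\eta u^\gamma(\ln u)^j\frac{A(u,w)}{w+iu}\,du=H(w)+w^\gamma\sum_{k=0}^{j'}H_k(w)\ln^kw,
\]
where $H$ and the $H_k$ are holomorphic near $0$. The same holds if $1/(w+iu)$ is replaced by $\ln(w+iu)$.
\end{lemma}

\begin{proof}
The quotient $(A(u,w)-A(iw,w))/(w+iu)$ is holomorphic, so for the first statement we may assume $A=1$. Call the resulting integral $N_j(w)$, and put $N_{-1}=0$. Since $w\partial_w\frac1{w+iu}=-\partial_u\frac u{w+iu}$, integration by parts gives
\[
(w\partial_w-\gamma)N_j=jN_{j-1}-\frac{\eta^{\gamma+1}(\ln\eta)^j}{w+i\eta}.
\]
Thus $(w\partial_w-\gamma)^{j+1}N_j$ is a convergent power series $\sum_na_nw^n$. One solution of this equation is $\sum_{n\neq\gamma}a_nw^n/(n-\gamma)^{j+1}$, to which we add $a_\gamma w^\gamma\ln^{j+1}w/(j+1)!$ if $\gamma$ is an integer. The solutions of the homogeneous equation are spanned by $w^\gamma\ln^kw$ for $k\leq j$. This proves the first statement.

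The primitive of $u^\gamma(\ln u)^jA(u,w)$ vanishing at $u=0$ has the form $\sum_{k\leq j}u^{\gamma+1}(\ln u)^kA_k(u,w)$ with $A_k$ holomorphic. An integration by parts therefore reduces the second statement to the first.
\end{proof}

\section{Propagation of smallness}

\begin{lemma}\label{l:smallness}
\begin{enumerate}
\item Let $r>0$ and $0<\vartheta<1$. There is $r'>0$ with the following property. Let $w$ be holomorphic on a ball of radius $2r$ in $\C^d$ with real center. If $|w|\leq M$ on this ball and $|w|\leq m\leq M$ at its real points, then $|w|\leq m^\vartheta M^{1-\vartheta}$ on the concentric ball of radius $r'$.
\item Let $\Omega'\subset\C^d$ be open and connected, and let $(w_\eps)$ be a family or a sequence of functions, with $\eps\to0^+$. Suppose that, on each relatively compact open subset of $\Omega'$, $w_\eps$ is holomorphic for small $\eps$ and is $O(1/\eps)$. Suppose also that $w_\eps=O(e^{-c/\eps})$ on a ball of $\R^d$ contained in $\Omega'$. Then, on every compact set $M\subset\Omega'$, we have $w_\eps=O(e^{-c_M/\eps})$ for some $c_M>0$.
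\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $x+iy$ be close to the center, with $y\neq0$. Apply the two-constants theorem to $\zeta\mapsto w(x+\zeta y/|y|)$ on the upper half of the disc $|\zeta|<r$. The harmonic measure of the diameter, seen from $i|y|$, tends to $1$ as $|y|\to0$, and this gives the claim.

For (2), item (1) gives exponential smallness on a complex ball. Hadamard's three-circles theorem, applied on complex lines, carries it from a ball to any larger concentric ball relatively compact in $\Omega'$. Every compact subset of $\Omega'$ is reached by finitely many chains of such balls.
\end{proof}

\end{document}
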